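# Translates of every convex body: large girth and exponential chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex body in $\mathbb R^n$ has a family of translates whose intersection graph is triangle-free and has chromatic number exponential in $n$. More generally, for every $g$ there is such a family with girth greater than $g$ and chromatic number at least $\frac1{30}e^{n/(3000g)}$. The exponent is optimal up to a factor $O(\log g)$, even for homothets. It follows that the best constants in the inequalities $\chi\le c\,\omega$ and $\vartheta\le c\,\nu$, for translates or for homothets, are $2^{\Theta(n)}$ for every convex body. The main tool is a new inequality showing that, in any norm, a dense set contains many close pairs.

## 1. Introduction

We identify a finite family $\mathcal F$ of sets with its intersection graph. We write $\chi,\omega,\nu,\vartheta$ for its chromatic, clique, independence and clique-partition numbers. Homothets have positive ratio, and $n\ge2$ throughout. For a convex body $C\subset\mathbb R^n$, Dumitrescu and Jiang [9] defined

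$$r_T(C)=\sup\frac{\chi(\mathcal F)}{\omega(\mathcal F)},\qquad \bar r_T(C)=\sup\frac{\vartheta(\mathcal F)}{\nu(\mathcal F)},$$

where $\mathcal F$ ranges over finite families of translates of $C$. The ratios $r_H(C)$ and $\bar r_H(C)$ are defined in the same way for homothets. They asked whether these four ratios need to be exponential in $n$.

### Previous results

Kostochka [18] and Kim and Nakprasit [15] bounded the ratios by $(2n)^n$. Dumitrescu and Jiang improved this to $O(3^nn\log n)$ for translates and $O(6^n\log n)$ for homothets.

They also proved the lower bound $1/\delta_T(K)$, where $K=\frac12(C-C)$ and $\delta_T$ is the translative packing density. (Their Theorem 3 is stated with $\delta_T(C)$. Its proof first replaces $C$ by $K$, which preserves intersection graphs but can change the density.) For the Euclidean ball, the Kabatiansky–Levenshtein bound [14] then gives $2^{(0.599-o(1))n}$.

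This method needs an upper bound on the packing density of the particular body, and gives nothing when $K$ tiles space. Its examples also have very large cliques. To my knowledge, no exponential lower bound valid for all convex bodies was known, even with unrestricted clique number.

Large girth with exponential chromatic number is known for Euclidean *unit-distance* graphs, by work of Kupavskii [19], Bucić and Davies [6] and Tomon [22]. In those graphs, points at distance less than one are non-adjacent, so these results do not apply to intersection graphs. Nor do they extend to all norms: Alon, Bucić and Davies [1] showed that the unit-distance graph of a typical norm has chromatic number $O(n)$.

### New results

**Theorem 1.** *For every convex body $C\subset\mathbb R^n$ and every integer $g\ge3$, there is a family $\mathcal F$ of at most $10^{5n}$ translates of $C$ with girth greater than $g$ and*

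$$\chi(\mathcal F)\ \ge\ \frac{|\mathcal F|}{\nu(\mathcal F)}\ \ge\ \frac1{30}\exp\Big(\frac{n}{3000\,g}\Big).$$

The dependence on $n$ and $g$ is nearly optimal for every body.

**Theorem 2.** *(a) Every finite family of homothets of a convex body in $\mathbb R^n$ with girth greater than $g\ge4$ satisfies*

$$\chi\le 2+(4L+2)^{(2n+4)/L}=2+\exp\Big(O\Big(\frac{n\log g}{g}\Big)\Big),\qquad L=\lfloor g/4\rfloor .$$

*(b) For every $g\ge3$, there is a finite family of congruent Euclidean balls in $\mathbb R^n$ with girth greater than $g$ and $\chi\ge\frac1{36}\exp\big(\frac{n\log g}{24g}\big)$.*

Thus, for every convex body, girth of order $n/\log k$ is compatible with needing $k$ colours, while girth above a constant times $n\log n$ guarantees a 3-colouring.

Theorem 1 answers the question of Dumitrescu and Jiang for all bodies at once. This is the lower bound in part (a) below. The remaining assertions have short separate proofs.

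**Theorem 3.** *Let $r$ be any of $r_T,\bar r_T,r_H,\bar r_H$.*

*(a) Every convex body $C\subset\mathbb R^n$ satisfies $\frac1{60}e^{n/9000}\le r(C)\le O(3^nn\log n)$.*

*(b) Some centrally symmetric convex body $C\subset\mathbb R^n$ satisfies $r(C)\ge 2^n/(8n^2)$.*

The main new ingredient is the following inequality. We write $|A|$ for the volume of a Borel set, and also for the cardinality of a finite set.

**Theorem 4 (close pairs).** *Let $K\subset\mathbb R^n$ be a convex body, $A\subset\mathbb R^n$ a Borel set, and $0<t\le\frac12$. Then*

$$\big|\{(x,x')\in A^2: x-x'\in K-K\}\big|\ \ge\ (1-t)^n\,2^n|K|\int_{\mathbb R^n}\Big(\frac{|A\cap(y+K)|}{|K|}\Big)^{1/t}dy .$$

The case $t=\frac12$ is the usual count of pairs lying in a common translate of $K$. For symmetric $K$, that count loses a factor $2^n$ even when $A$ fills a large region. Theorem 4 reduces the loss to $(1-t)^{-n}$, at the cost of a power of the density that does not depend on the dimension. This lets us sample so few points that short cycles disappear, while still controlling all independent sets.

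The numerical constants have not been optimized. Two gaps remain: the factor $\log g$ for general bodies, and the exponential growth rate of $\sup_C r(C)$, which Theorem 3 places between 2 and 3.

## 2. Proof of the close-pairs inequality

Let $\gamma_\sigma$ be the density of the Gaussian distribution $N(0,\sigma I_n)$. Write $\gamma=\gamma_1$, and use the same letter for the standard Gaussian measure. The Euclidean norm is $\|\cdot\|$.

We use Borell's reverse hypercontractive inequality [4] (see also [20]). If $X,X'$ are jointly Gaussian standard vectors with cross-covariance $\rho I_n$, where $0\le\rho<1$, then for all Borel sets $B,B'$,

$$\mathbb P(X\in B,\ X'\in B')\ge\big(\gamma(B)\gamma(B')\big)^{1/(1-\rho)}.\tag{1}$$

We combine it with the triangular map from Knothe's proof of the Brunn–Minkowski inequality [17].

**The map.** Let $f_i$ be the density of the first $i$ coordinates of a uniform point of $K$, and put $f_0=1$. Each $f_i$ is log-concave, and hence continuous and positive on the interior of the corresponding projection of $K$. Define $\Phi:\mathbb R^n\to K$ one coordinate at a time by

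$$\int_{-\infty}^{\Phi_i(x)}\frac{f_i(\Phi_1(x),\dots,\Phi_{i-1}(x),z)}{f_{i-1}(\Phi_1(x),\dots,\Phi_{i-1}(x))}\,dz=\frac1{\sqrt{2\pi}}\int_{-\infty}^{x_i}e^{-z^2/2}\,dz .$$

This Borel map sends $\gamma$ to the uniform probability measure on $K$. Its coordinate $\Phi_i$ depends only on $x_1,\dots,x_i$, and is $C^1$ and strictly increasing in $x_i$. Differentiating the defining identities and multiplying them gives

$$\prod_{i=1}^n\partial_i\Phi_i(x)=|K|\,\gamma(x).\tag{2}$$

**A change of variables.** Fix $v\in\mathbb R^n$ and put

$$\Theta(u)=\Phi(v+u)-\Phi(v-u)\in K-K .$$

Again $\Theta_i$ depends only on $u_1,\dots,u_i$, and is $C^1$ and strictly increasing in $u_i$. By the AM–GM inequality and (2),

$$\begin{aligned}J(u):=\prod_i\partial_i\Theta_i(u)&=\prod_i\big(\partial_i\Phi_i(v+u)+\partial_i\Phi_i(v-u)\big)\\&\ge2^n|K|\sqrt{\gamma(v+u)\gamma(v-u)}=2^n|K|\,\gamma(u)\,e^{-\|v\|^2/2}.\end{aligned}$$

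One-dimensional substitutions in $u_n,u_{n-1},\dots,u_1$, in that order, show that $\int h(\Theta(u))J(u)\,du\le\int h(z)\,dz$ for every Borel $h\ge0$. Take

$$h(z)=1_{K-K}(z)\int1_A(x)1_A(x-z)\,dx .$$

Its integral is the left side of Theorem 4, which we call $E$. Put $B_y=\{x:y+\Phi(x)\in A\}$, so that $\gamma(B_y)=|A\cap(y+K)|/|K|$. The substitution $x=y+\Phi(v+u)$ gives

$$h(\Theta(u))=\int1_{B_y}(v+u)\,1_{B_y}(v-u)\,dy .$$

Therefore, for every $v$,

$$E\ge2^n|K|\iint1_{B_y}(v+u)\,1_{B_y}(v-u)\,\gamma(u)\,e^{-\|v\|^2/2}\,du\,dy.\tag{3}$$

**Averaging over $v$.** Integrate (3) against the probability density $\gamma_{t/(1-t)}(v)$, and use

$$\gamma_{t/(1-t)}(v)\,e^{-\|v\|^2/2}=(1-t)^{n/2}\gamma_t(v),\qquad \gamma(u)\ge(1-t)^{n/2}\gamma_{1-t}(u).$$

With independent $U\sim\gamma_{1-t}$ and $V\sim\gamma_t$, we obtain

$$E\ge(1-t)^n2^n|K|\int\mathbb P(U+V\in B_y,\ U-V\in-B_y)\,dy .$$

The vectors $U+V$ and $U-V$ are standard Gaussians with cross-covariance $(1-2t)I_n$. By (1), the probability in the integral is at least $\gamma(B_y)^{1/t}$. This proves Theorem 4. ∎

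## 3. Closed walks and sampling

From now on, put $D=C-C$ and $K=\frac12D$. Then $K$ is symmetric, $K-K=D$, and $|D|=2^n|K|$. The translates $C+x$ and $C+x'$ meet exactly when $x-x'\in D$. In that case we call $x$ and $x'$ *adjacent*.

For a Borel set $S$, let $E(S)$ be the volume of the set of adjacent ordered pairs in $S^2$. Let $W_k(S)$ be the volume of the set of $(x_1,\dots,x_k)\in S^k$ in which cyclically consecutive points are adjacent.

The first lemma uses Young's inequality in the manner of Arias-de-Reyna, Ball and Villa [2].

**Lemma 5.** *For $k\ge3$,*

$$W_k(S)\le b_k^{\,n/2}\,|S|\,|D|^{k-1},\qquad\text{where}\quad b_k=\frac1k\Big(\frac k{k-1}\Big)^{k-1}\le\min\Big\{\frac34,\ k^{-1/4}\Big\}.$$

*Proof.* Fixing $x_1$ and dropping the condition that the other points lie in $S$ gives $W_k(S)\le|S|\cdot 1_D^{*k}(0)$. The sharp Young inequality [3, 5], with $k$ equal exponents $p=k/(k-1)$, states that

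$$\|f_1*\dots*f_k\|_\infty\le\big(p^{1/p}k^{-1/k}\big)^{kn/2}\prod_{i=1}^k\|f_i\|_p .$$

Since $1_D^{*k}$ is continuous, this gives the first claim. The bounds on $b_k$ follow from $b_3=3/4$ and from $b_k\le e/k$ for $k\ge4$. ∎

The next lemma combines Erdős's deletion method [11] with the container argument of Kleitman and Winston [16]. Tomon [22] uses this combination for other geometric graphs.

**Lemma 6.** *Let $\Omega$ be a Borel set of finite positive volume, $N$ a positive integer, and $0<s<1$. Suppose that*

*(i) $\displaystyle\sum_{k=3}^gN^{k-1}\,W_k(\Omega)/|\Omega|^k\le1$;*

*(ii) $E(S)/|S|\ge|\Omega|/(s^2N)$ for every Borel $S\subset\Omega$ with $|S|\ge s|\Omega|$.*

*Then there is a family $\mathcal F$ of at most $N$ translates of $C$ with girth greater than $g$ and $|\mathcal F|/\nu(\mathcal F)\ge1/(14s)$.*

*Proof.* Put $\theta=|\Omega|/(s^2N)$. Taking $S=\Omega$ in (ii) shows that $s^2N\ge1$. For finite $F\subset\Omega$, define

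$$U(F)=\Omega\setminus(F+D),\qquad T(F)=\{x\in U(F):|U(F)\cap(x+D)|<\theta\}.$$

If $T(F)$ has positive volume, then $E(T(F))<\theta|T(F)|$. Hence (ii) gives $|T(F)|<s|\Omega|$.

Every finite independent set $I\subset\Omega$ has a subset $F$ with $|F|\le s^2N$ and $I\subset F\cup T(F)$. To see this, start with $F=\emptyset$. Independence ensures that $I\setminus F\subset U(F)$ at all times. As long as some point of $I\setminus F$ lies outside $T(F)$, add it to $F$. Each addition decreases $|U(F)|$ by at least $\theta$, so there are at most $s^2N$ additions.

Now choose $X_1,\dots,X_N$ independently and uniformly from $\Omega$. They are almost surely distinct. Fix an index set $J$ of size at most $s^2N$, and condition on $F=\{X_j:j\in J\}$. Each other point lies in $T(F)$ independently, with probability less than $s$. The probability that at least $6sN$ of them do so is at most

$$e^{-6sN}\big(1+(e-1)s\big)^N\le e^{-4sN}.$$

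There are at most $(e/s^2)^{s^2N}\le e^{2sN}$ choices of $J$. So, with probability at least $1-e^{-2sN}\ge1-e^{-2}$, every independent subset of the sample has at most $7sN$ points.

The expected number of cycles of length at most $g$ is at most

$$\sum_{k=3}^g\frac{N^kW_k(\Omega)}{2k\,|\Omega|^k}\le\frac N6 .$$

With probability at least $2/3$, there are therefore at most $N/2$ such cycles. Choose a sample with both properties, and delete one point from each short cycle. At least $N/2$ points remain, and the corresponding translates form $\mathcal F$. ∎

## 4. Proof of Theorem 1

We may assume that $e^{n/(3000g)}>30$, since otherwise a single translate suffices.

Sampling directly from a large convex region would suffer the loss $(1-t)^{-n}$ in Theorem 4, and would force $t$ to decrease with $g$. We avoid this by first passing to a nearly extremal subset, whose large subsets have no such loss.

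**Step 1: choosing the region.** Let $R=10^5$, $Q=RK$ and $Y=(R+1)K$. For Borel $S\subset Q$ of positive volume, put

$$a(S)=\frac{|S|}{|Y|},\qquad \varepsilon(S)=\frac{E(S)}{|Y|\,|D|},\qquad \Psi(S)=\frac{\varepsilon(S)}{a(S)^{200}} .$$

Clearly $\varepsilon(S)\le a(S)\le1$. The function $y\mapsto|S\cap(y+K)|/|K|$ vanishes outside $Y$ and has integral $|S|$. Theorem 4 with $t=1/100$, followed by Jensen's inequality, gives

$$\varepsilon(S)\ge0.99^n\,a(S)^{100}.\tag{4}$$

In particular $\inf\Psi>0$. Choose $A\subset Q$ with $\Psi(A)\le2\inf\Psi$. Then

$$\Psi(A)\le2\Psi(Q)\le2(1+1/R)^{200n}\le2e^{0.002n}.$$

Squaring (4) gives $\varepsilon(A)\Psi(A)\ge0.99^{2n}$, and so $2\varepsilon(A)\ge e^{-0.023n}$. Define

$$\Delta=\frac{2E(A)}{|A|},\qquad\Omega=\{x\in A:|A\cap(x+D)|\le\Delta\}.$$

Markov's inequality gives $|\Omega|\ge|A|/2$. Also $\Delta=2|D|\varepsilon(A)/a(A)$ and $\Delta\le2|A|$. Consequently

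$$e^{-0.023n}|D|\le\Delta\le4|\Omega|.\tag{5}$$

If $S\subset\Omega$ and $|S|\ge s|\Omega|>0$, then $\Psi(S)\ge\Psi(A)/2$ yields

$$\frac{E(S)}{|S|}\ge\frac{E(A)}{2|A|}\Big(\frac{|S|}{|A|}\Big)^{199}\ge\frac\Delta4\Big(\frac s2\Big)^{199}.\tag{6}$$

**Step 2: there are few closed walks.** We claim that

$$W_k(\Omega)\le e^{-0.07n}\,|\Omega|\,\Delta^{k-1}\qquad\text{for all }k\ge3.\tag{7}$$

For $k=3,4$, this follows from Lemma 5 and (5), because

$$(3/4)^{n/2}e^{3\cdot0.023n}\le e^{-0.14n+0.069n}\le e^{-0.07n}.$$

For larger $k$, consider the operator on $L^2(\Omega)$ with kernel $1_D(x-x')$. It is self-adjoint and Hilbert–Schmidt. Its row integrals are at most $\Delta$, so its eigenvalues satisfy $|\lambda_j|\le\Delta$. Hence

$$W_k(\Omega)=\sum_j\lambda_j^k\le\Delta^{k-4}\sum_j\lambda_j^4=\Delta^{k-4}W_4(\Omega),$$

which proves (7).

**Step 3: sampling.** Put

$$d_0=e^{0.07n/g},\qquad N=\Big\lfloor\frac{d_0|\Omega|}{\Delta}\Big\rfloor,\qquad d=\frac{N\Delta}{|\Omega|},\qquad s=2d^{-1/201}.$$

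Our initial assumption gives $d_0>30^{210}$. With (5), this implies $N\ge1$, $\ 2\le d_0/2\le d\le d_0$, and $s<1$.

By (7), the sum in Lemma 6(i) is at most

$$e^{-0.07n}\sum_{k=3}^gd^{k-1}\le e^{-0.07n}d^g\le1 .$$

Condition (ii) follows from (6), since the choice of $s$ gives

$$\frac\Delta4\Big(\frac s2\Big)^{199}=\frac{\Delta}{s^2d}=\frac{|\Omega|}{s^2N}.$$

Lemma 6 now supplies a family with girth greater than $g$ and

$$\frac{|\mathcal F|}{\nu(\mathcal F)}\ge\frac{d^{1/201}}{28}\ge\frac1{30}\exp\Big(\frac{0.07\,n}{201\,g}\Big)\ge\frac1{30}\exp\Big(\frac n{3000\,g}\Big).$$

Finally, by (5),

$$|\mathcal F|\le N\le d_0\,e^{0.023n}\Big(\frac{R+1}2\Big)^n\le10^{5n}.\qquad∎$$

## 5. Proof of Theorem 2

### (a) The upper bound for homothets

The argument is motivated by the theory of strong colouring numbers, which are small for geometric intersection graphs [8] and large for regular graphs of large degree and girth [13].

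By greedy colouring, it suffices to show that a subfamily of minimum degree $d\ge3$ satisfies

$$(d-1)^{L/2}\le(4L+2)^{n+2}.\tag{8}$$

Consider such a subfamily, with vertex set $V$ and $m$ edges. Order its members by homothety ratio, breaking ties arbitrarily. Call a directed path $v_0,\dots,v_\ell$ with $1\le\ell\le2L$ an *escape* if $v_\ell$ is larger than $v_0$ and all internal vertices are smaller than $v_0$.

**Counting escapes.** At most $M=2(4L+1)^n$ escapes start at a given vertex. To prove this, normalize so that $v_0=C$.

Each internal member of an escape has ratio at most 1. The last member $w$ therefore contains a point $z\in C+(\ell-1)D$. Shrinking $w$ towards $z$ gives a translate with $z\in C+q_w\subset w$. Then $q_w\in\ell D$, and so $K+q_w\subset(4L+1)K$.

No point lies in $K+q_w$ for three different $w$, since those members would form a triangle. Comparing volumes shows that there are at most $M$ possible endpoints $w$. As the girth exceeds $4L$, the endpoint determines the escape.

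**Finding escapes.** Give each non-backtracking walk $v_0,\dots,v_\ell$ the probability

$$\frac1{2m}\prod_{i=1}^{\ell-1}\frac1{\deg v_i-1}.\tag{9}$$

These distributions are preserved by reversal and by taking subwalks. For $\ell\le2L$, every such walk is a path.

Choose a centre with probability proportional to its degree, and then a uniformly random ordered triple of distinct edges at the centre. Extend each edge, by an independent non-backtracking random walk, to a *leg* of length $L$. Each leg has distribution (9). So does the path of length $2L$ formed by any two legs.

Call a leg *good* if its largest vertex is at distance at least $L/2$ from the centre. By reversal symmetry, each leg is good with probability at least $1/2$. If $Z$ is the number of good legs, then $\mathbb E\binom Z2\ge\mathbb E(Z-1)\ge\frac12$. Hence the first two legs are both good with probability at least $1/6$.

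When this happens, start at the smaller of the two leg maxima, walk through the centre, and stop at the first larger vertex. This gives an escape of length at least $L/2+1$.

There are at most $(2L+1)^2$ choices for the positions of its two ends, and at most $|V|M$ escapes in the graph. For fixed positions, (9) shows that each escape of this length occurs with probability at most $(d-1)^{-L/2}/(2m)$. Since $|V|/(2m)\le1/3$,

$$\frac16\le(2L+1)^2\,\frac M3\,(d-1)^{-L/2}.$$

This implies (8). ∎

### (b) The lower bound for balls

Let $D$ be the Euclidean unit ball. We may assume that $g^{n/(24g)}>36$. Since $g^{1/g}\le3^{1/3}$, this forces $n>200$.

Put $\mu=n/2$. The Fourier transform of $1_D/|D|$ at a frequency of length $r$ is $\Gamma(\mu+1)(2/r)^\mu J_\mu(r)$. The Bessel function $J_\mu$ is positive on $(0,\mu]$ and satisfies $|J_\mu|\le1$ [23]. The transform is therefore everywhere at least $-\lambda$, where, by Stirling's formula,

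$$\lambda=\Gamma(\mu+1)(2/\mu)^\mu\le e\sqrt\mu\,(2/e)^\mu\le e^{-n/10}.$$

Let $\Omega$ be a cube of side $\ell$, placed in the flat torus $\mathbb T$ of side $\ell+2$. This creates no new adjacencies within $\Omega$. Take $\ell$ so large that $|\mathbb T|\le2|\Omega|$ and $|\Omega|\ge|D|$. For Borel $S\subset\Omega$, Parseval's identity gives

$$E(S)\ge|D|\Big(\frac{|S|^2}{|\mathbb T|}-\lambda|S|\Big).\tag{10}$$

Put

$$d=\tfrac12g^{n/(8g)},\qquad N=\lfloor d|\Omega|/|D|\rfloor,\qquad s=2d^{-1/3}.$$

Then $1>s\ge2\cdot3^{-n/72}\ge4\lambda$. If $|S|\ge s|\Omega|$, then (10) gives

$$\frac{E(S)}{|S|}\ge\frac{s|D|}4=\frac{2|D|}{s^2d}\ge\frac{|\Omega|}{s^2N}.$$

This is condition (ii) of Lemma 6.

Since $k^{1/k}$ decreases for $k\ge3$, we have $(2d)^{k-1}\le k^{n/8}$ for $3\le k\le g$. By Lemma 5, the sum in condition (i) is at most

$$\sum_{k=3}^gd^{k-1}k^{-n/8}\le\sum_{k\ge3}2^{1-k}<1 .$$

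Lemma 6 gives a family with girth greater than $g$ and $\chi\ge d^{1/3}/28\ge g^{n/(24g)}/36$. ∎

## 6. Proof of Theorem 3

**The lower bound in (a).** Apply Theorem 1 with $g=3$. The resulting family has $\omega\le2$, and hence $\vartheta\ge|\mathcal F|/2$. Both $\chi/\omega$ and $\vartheta/\nu$ are therefore at least $|\mathcal F|/(2\nu)\ge\frac1{60}e^{n/9000}$.

**The upper bound in (a).** We use the greedy scheme of [9], but cover neighbourhoods by cliques directly instead of piercing them. Since $K$ is symmetric, $D=2K$ can be covered by $\kappa=O(3^nn\log n)$ translates of $K$ [7, 21] (see also [9, Lemma 1]).

Normalize so that the smallest homothet in the family is $C$. Every member meeting $C$ contains a translate $C+q$ that meets $C$, obtained by shrinking towards a common point. Here $q\in D$. If $q$ and $q'$ lie in the same translate of $K$, then $q-q'\in D$, so the corresponding members meet. Thus the closed neighbourhood of the smallest member is a union of $\kappa$ cliques.

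Every nonempty subfamily consequently has a member of degree less than $\kappa\omega$, which gives $\chi\le\kappa\omega$. Next, repeatedly remove the smallest remaining member together with its neighbours. The chosen members are pairwise disjoint, so there are at most $\nu$ rounds. This gives $\vartheta\le\kappa\nu$.

**Part (b).** We show that *every graph $G$ on at most $2^{n-1}+1$ vertices is the intersection graph of translates of some centrally symmetric convex body in $\mathbb R^n$.*

Gerencsér and Harangi [12] constructed $2^{n-1}+1$ points in $\mathbb R^n$ of which any three form an acute triangle. Assign distinct points $a_i$ of this set to the vertices of $G$. Let $B$ be a ball about the origin whose radius is less than every distance $\|a_i-a_j\|$ with $i\ne j$. Put

$$P=\operatorname{conv}\big(B\cup\{\pm(a_i-a_j):ij\text{ is an edge of }G\}\big).$$

Suppose that $i\ne j$ are non-adjacent, and let $u=a_i-a_j$. By acuteness, the functional $\langle u,\cdot\rangle$ has its unique maximum on the point set at $a_i$ and its unique minimum at $a_j$. Hence $\langle u,a_k-a_l\rangle<\|u\|^2$ whenever $(k,l)\ne(i,j)$. The functional is also less than $\|u\|^2$ on $B$, so $u\notin P$. It follows that the translates $\frac12P+a_i$ have intersection graph exactly $G$.

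For $n\ge3$, Erdős [10] gives a graph on $2^{n-1}$ vertices whose clique and independence numbers are both at most $2n$. For this graph, both $\chi/\omega$ and $\vartheta/\nu$ are at least $2^{n-1}/(\omega\nu)\ge2^n/(8n^2)$. The case $n=2$ is trivial. ∎
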